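\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\RR{{\mathbb{R}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Polytopes with combinatorial symmetries]{An asymptotic upper bound theorem for polytopes with combinatorial symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite subgroup $G$ of $O(d)$, we consider simplicial convex $d$-polytopes whose boundary complex carries an action of $G$ that is topologically the action on the unit sphere. The action need not be induced by linear maps. For $k<d/2$, we show that such polytopes can have almost all vertices in free orbits and almost all $k$-sets of vertices spanning faces if and only if the fixed space of every nontrivial element of $G$ has codimension at least $k$. In particular, in every odd dimension the Upper Bound Theorem is asymptotically sharp for polytopes whose boundary is a centrally symmetric simplicial sphere. By a result of Barvinok--Novik, the corresponding statement for centrally symmetric polytopes is false when $d\geq 5$.
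\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $P$ be a simplicial $d$-polytope with $n$ vertices, and let $f_j(P)$ be the number of its $j$-dimensional faces. By the Upper Bound Theorem, proved by McMullen in \cite{McM} and extended to simplicial spheres by Stanley in \cite{Stan}, each $f_j(P)$ is at most the corresponding face number of the cyclic polytope $C(n,d)$, in which any $\lfloor d/2\rfloor$ vertices span a face. In the presence of central symmetry, polytopes and spheres behave differently. Linial and Novik showed in \cite{LN} that a centrally symmetric $d$-polytope in which any two non-antipodal vertices are adjacent has at most $2^d$ vertices. Barvinok and Novik showed in \cite{BN} that if $P=-P$, then
\begin{equation}\label{eq_BN}
f_1(P)\leq (1-2^{-d})\frac{n^2}{2}.
\end{equation}
Centrally symmetric polytopes with many faces were constructed in \cite{BN} and by Barvinok, Lee and Novik in \cite{BLN}. On the other hand, call a simplicial sphere \emph{centrally symmetric} if it has a simplicial involution that fixes no nonempty face. Jockusch in \cite{Joc}, for $d=4$, and Novik and Zheng in \cite{NZ}, for all $d\geq 4$, constructed arbitrarily large centrally symmetric $(d-1)$-spheres in which any $\lfloor d/2\rfloor$ vertices, no two of them antipodal, span a face. So, nothing like \eqref{eq_BN} holds for spheres. Pfeifle proved in \cite{Pfe} that the large members of this family are not boundaries of polytopes, symmetric or not.

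Here we study the upper bound problem for the class lying between these two. We say that a simplicial polytope is \emph{combinatorially centrally symmetric} if its boundary complex is a centrally symmetric sphere. In dimension three every combinatorial symmetry can be realized geometrically, by a theorem of Mani \cite{Man}, but Bokowski, Ewald and Kleinschmidt showed in \cite{BEK} that this fails in dimension four. The results above leave open whether convexity, together with a merely combinatorial symmetry, is enough to force a bound of the form \eqref{eq_BN}. We will see that it is not, and we determine the largest face numbers asymptotically in every odd dimension.

More precisely, for even $n\geq 2d$, let $M_j(n,d)$ be the maximum of $f_j(P)$ over all combinatorially centrally symmetric simplicial $d$-polytopes $P$ with $n$ vertices. Our main theorem is as follows.

\begin{theorem}\label{main}
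Fix $d\geq 3$, and let $n$ tend to infinity through even integers.
\begin{enumerate}
\item If $1\leq k<d/2$, then $M_{k-1}(n,d)=(1-o(1))\binom{n}{k}$.
\item If $d$ is odd, then $M_j(n,d)=(1-o(1))f_j(C(n,d))$ for $0\leq j\leq d-1$.
\end{enumerate}
For each $d$, a single sequence of polytopes attains all of these estimates.
\end{theorem}

Our argument applies to any finite group $G\leq O(d)$. We define a \emph{$G$-polytope} to be a simplicial $d$-polytope $P$, together with a simplicial action of $G$ on the boundary complex $\partial P$, such that $\partial P$ is $G$-equivariantly homeomorphic to the unit sphere of $\RR^d$. So, a $\{\pm 1\}$-polytope is combinatorially centrally symmetric.

\begin{theorem}\label{groups}
Let $G\leq O(d)$ be a finite group and let $1\leq k<d/2$. The following conditions are equivalent.
\begin{enumerate}
\item We have $\rank(g-1)\geq k$ for every $g\in G\setminus\{1\}$.
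\item There is a sequence of $G$-polytopes $P$, with number of vertices $n$ tending to infinity, such that all but $o(n)$ vertices have trivial stabilizer and $f_{k-1}(P)=(1-o(1))\binom{n}{k}$.
\end{enumerate}
\end{theorem}

We will prove Theorem \ref{groups} in Section \ref{sec_proof} and Theorem \ref{main} in Section \ref{sec_faces}. The construction begins with a symmetric fan of small dimension that has many cones. We move it, giving up the symmetry, until it lies in the face fan of a cyclic polytope. We then restore the symmetry combinatorially by summing a piecewise linear function over its $G$-orbit, in such a way that the original cones are not subdivided.

The closest earlier construction is that of Adiprasito and Izmestiev, who showed in \cite{AI} that every PL sphere becomes polytopal after sufficiently many derived subdivisions. These subdivisions preserve symmetries, but they subdivide every edge. We follow the same strategy of composing two regular subdivisions, the first of which comes from a relative form of the toric Chow lemma (see \cite{Oda}). Our motion is a linear version of the classical unknotting argument by general position. The final step, in which a small configuration is replaced by large clusters of vertices, is in the spirit of \cite{BLN}.

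We do not settle the case $k=d/2$, which governs the number of facets in even dimensions. This and other problems are discussed in Section \ref{openquestions}.

\section{Fans and convex functions}\label{sec_fans}

We collect here the facts on fans that we need, and prove the relative Chow lemma. General references are \cite{Ew} for fans and \cite{DRS} for regular subdivisions.

\subsection{Polytopal fans}
A \emph{fan} in $\RR^d$ is a finite set of pointed polyhedral cones, closed under taking faces, any two of which meet in a common face. We do not assume rationality. A fan is \emph{complete} if its cones cover $\RR^d$. The common refinement of complete fans $\Sigma$ and $\Sigma'$ is
\[
\Sigma\wedge\Sigma'=\{C\cap C'\mid C\in\Sigma,\ C'\in\Sigma'\}.
\]
We observe that a common subfan of $\Sigma$ and $\Sigma'$ is a subfan of $\Sigma\wedge\Sigma'$.

A complete fan is \emph{polytopal} if it consists of the cones over the proper faces of a polytope containing $0$ in its interior. Equivalently, there is a function that is linear on each cone and strictly convex across each cone of codimension one. A stellar subdivision of a polytopal fan is polytopal; see \cite{ES}.

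We will use the following theorem, proved by Ewald and Ishida and again by Rohrer.

\begin{theorem}[\cite{EI,Roh}]\label{thm_completion}
Every fan in $\RR^d$ is a subfan of a complete fan.
\end{theorem}

Given a fan $\Sigma$, choose a ray $r_C$ through the relative interior of each nonsimplicial cone $C$, and perform stellar subdivisions at these rays in order of decreasing dimension of $C$. We write $\Sigma^{\mathrm s}$ for the resulting fan. Its cones are the cones
\begin{equation}\label{eq_simplicial}
\tau+r_{C_1}+\cdots+r_{C_s}\qquad(\tau\subsetneq C_1\subsetneq\cdots\subsetneq C_s,\ s\geq 0),
\end{equation}
where $\tau\in\Sigma$ is simplicial and the $C_i\in\Sigma$ are not. So, $\Sigma^{\mathrm s}$ is simplicial and contains every simplicial cone of $\Sigma$. In particular, every simplicial fan is a subfan of a complete simplicial fan.

\subsection{Subdivisions determined by functions}
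Let $\Sigma$ be a complete fan. We call $f\colon\RR^d\to\RR$ \emph{$\Sigma$-convex} if its restriction to each cone of $\Sigma$ is the maximum of finitely many linear functions. The maximal domains of linearity of $f$ inside the maximal cones of $\Sigma$, together with their faces, form a complete fan $\Sigma_f$ refining $\Sigma$.

\begin{lemma}\label{lem_convex}
Let $f$ and $f'$ be $\Sigma$-convex.
\begin{enumerate}
\item A cone of $\Sigma$ on which $f$ is linear is a cone of $\Sigma_f$.
\item We have $\Sigma_{f+f'}=\Sigma_f\wedge\Sigma_{f'}$.
\item If $\Sigma'$ refines $\Sigma$, then $f$ is $\Sigma'$-convex and $\Sigma'_f=\Sigma'\wedge\Sigma_f$.
\item If $\Sigma$ is polytopal, then so is $\Sigma_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each cone $C\in\Sigma$, the fan $\Sigma_f$ induces the subdivision into domains of linearity of $f|_C$, which gives (1). A sum of convex functions is linear on a convex cone if and only if each summand is. So, the two fans in (2) have the same maximal cones. The same is clear for the two fans in (3).

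To prove (4), let $h$ be a strictly convex function for $\Sigma$, and consider a cone of codimension one in $\Sigma_f$. If it meets the interior of a maximal cone of $\Sigma$, then $h$ is linear across it and $f$ is strictly convex across it. Otherwise, $h$ is strictly convex across it. Hence $h+\delta f$ is a strictly convex function for $\Sigma_f$ for all small $\delta>0$.
\end{proof}

\begin{proposition}\label{prop_chow}
Let $\Pi$ be a complete fan, let $\Sigma$ be a refinement of $\Pi$, and let $\Lambda$ be a simplicial subfan of both. There is a $\Pi$-convex function $f$ such that $f$ is linear on each cone of $\Lambda$ and $\Pi_f$ refines $\Sigma$.
\end{proposition}

\begin{proof}
Choose a generator for each ray of $\Pi$, and let $U(D)$ be the set of chosen generators lying in $D\in\Pi$. Given $C\in\Sigma$, $D\in\Pi$ and $x\in D$, we set
\[
f_C(x)=\min\Big\{\sum_{u\in U(D)}\lambda_u\ \Big|\ x=y+\sum_{u\in U(D)}\lambda_uu,\ \ y\in C\cap D,\ \ \lambda_u\geq 0\Big\}.
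\]
If $x$ lies in a face $D'$ of $D$, then so does every summand in such an expression for $x$. Therefore, $f_C(x)$ does not depend on the choice of $D$. The epigraph of $f_C|_D$ is the polyhedral cone generated by $(C\cap D)\times\{0\}$, the vectors $(u,1)$ with $u\in U(D)$, and $(0,1)$. Hence $f_C$ is $\Pi$-convex. It is nonnegative and its zero set is $C$.

Let $\kappa\in\Lambda$. As $\kappa\in\Sigma$, the cone $C\cap\kappa$ is a face of $\kappa$. As $\kappa\in\Pi$, we may compute $f_C$ on $\kappa$ with $D=\kappa$. The set $U(\kappa)$ is linearly independent, so $f_C(x)$ is the sum of the coordinates of $x\in\kappa$ corresponding to the elements of $U(\kappa)\setminus C$. Thus $f_C$ is linear on $\kappa$.

Now set $f=\sum_{C\in\Sigma}f_C$. Given $E\in\Pi_f$, choose $C\in\Sigma$ containing a relative interior point of $E$. The function $f_C$ is linear on $E$ by Lemma \ref{lem_convex}(2). It is nonnegative and vanishes at that point, so it vanishes on $E$. Hence $E\subseteq C$.
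\end{proof}

\section{Invariant subcomplexes of $G$-polytopes}\label{sec_invariant}

In this section, we give a sufficient condition for a symmetric fan to occur as a subcomplex of a $G$-polytope.

\subsection{Placements}
Let $K$ be a finite abstract simplicial complex with vertex set $V$. The empty set is regarded as a face of $K$.

\begin{definition}\label{def_placement}
A map $p\colon V\to\RR^d$ is a \emph{placement} of $K$ if there is no nontrivial relation $\sum_{v\in V}\lambda_vp(v)=0$ for which both $\{v\mid\lambda_v>0\}$ and $\{v\mid\lambda_v<0\}$ are faces of $K$.
\end{definition}

Equivalently, the map $\lambda\mapsto\sum_v\lambda_vp(v)$ is injective on the set of nonnegative vectors whose support is a face of $K$. This says that the cones generated by the sets $p(\sigma)$, for $\sigma\in K$, form a simplicial fan with underlying complex $K$. We denote this fan by $K_p$. The unit vectors $\lambda$ satisfying the support conditions in Definition \ref{def_placement} form a compact set, so the set of placements is open in $(\RR^d)^V$. We say that $p$ is \emph{convex} if $K_p$ is a subfan of a polytopal fan.

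\begin{lemma}\label{lem_isotopy}
Assume that $p$ and $q$ are joined by a continuous path of placements of $K$. Then there are a complete fan $\Sigma$ containing $K_p$ and a homeomorphism $\varphi$ of $\RR^d$, linear on each cone of $\Sigma$, such that $\varphi\circ p=q$.
\end{lemma}

\begin{proof}
Write $p\sim q$ if such $\Sigma$ and $\varphi$ exist. In this case $\varphi\Sigma$ is a complete fan containing $K_q$, and $\varphi^{-1}$ is linear on its cones, so $q\sim p$. If moreover $q\sim r$ by means of $\Sigma'$ and $\varphi'$, then $p\sim r$ by means of $\varphi^{-1}(\varphi\Sigma\wedge\Sigma')$ and $\varphi'\circ\varphi$. Hence $\sim$ is an equivalence relation, and it suffices to show that its classes are open.

Given $p$, choose a complete simplicial fan $\Sigma$ containing $K_p$. We extend $p$ to a placement of the underlying complex of $\Sigma$ by choosing generators of the remaining rays. If $q$ is close to $p$, then replacing each $p(v)$ by $q(v)$ gives again a placement of this complex. The resulting map $\varphi\colon\RR^d\to\RR^d$, linear on each cone of $\Sigma$, is continuous and injective. It is open by invariance of domain. Its image contains $0$ and is closed under positive scaling, so $\varphi$ is a homeomorphism. Thus $p\sim q$.
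\end{proof}

\subsection{Summing over an orbit}
Let $G\leq O(d)$ be a finite group acting simplicially on $K$. A placement $p$ is \emph{equivariant} if $p(gv)=gp(v)$ for all $g\in G$ and $v\in V$.

\begin{proposition}\label{prop_symmetrize}
Assume that an equivariant placement of $K$ is joined to a convex placement by a continuous path of placements. Then $K$ is equivariantly isomorphic to a $G$-invariant subcomplex of the boundary of a $G$-polytope.
\end{proposition}

\begin{proof}
Let $p$ be the equivariant placement and $q$ the convex one, and let $\Pi$ be a polytopal fan containing $K_q$. Take a fan $\Sigma^0$ and a map $\varphi$ as in Lemma \ref{lem_isotopy}. The fan $K_p$ is $G$-invariant, so
\[
\Sigma=\bigwedge_{g\in G}g\big(\varphi^{-1}(\varphi\Sigma^0\wedge\Pi)\big)
\]
is a complete $G$-invariant fan containing $K_p$. The map $\varphi$ is linear on each cone of $\Sigma$, and $\varphi\Sigma$ is a refinement of $\Pi$ containing $K_q$.

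By Proposition \ref{prop_chow}, there is a $\Pi$-convex function $f$, linear on each cone of $K_q$, such that $\Pi_f$ refines $\varphi\Sigma$. We consider the orbit sum
\[
F=\sum_{g\in G}f\circ\varphi\circ g.
\]
Each $\varphi\circ g$ maps every cone of $\Sigma$ linearly into a cone of $\Pi$, and maps every cone of $K_p$ linearly onto a cone of $K_q$. So, each summand is $\Sigma$-convex and linear on the cones of $K_p$. It follows that $T=\Sigma_F$ is a complete $G$-invariant fan containing $K_p$.

We claim that $\varphi T$ is polytopal. Separating the term $g=1$, we write $F\circ\varphi^{-1}=f+f'$, where $f'$ is $\varphi\Sigma$-convex. Lemma \ref{lem_convex}(3) gives $(\varphi\Sigma)_f=\varphi\Sigma\wedge\Pi_f=\Pi_f$. Hence, by Lemma \ref{lem_convex}(2) and (3),
\[
\varphi T=(\varphi\Sigma)_{f+f'}=\Pi_f\wedge(\varphi\Sigma)_{f'}=(\Pi_f)_{f'}.
\]
The claim follows from two applications of Lemma \ref{lem_convex}(4).

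Finally, we form $T^{\mathrm s}$, taking $r_C$ to be the ray through the sum of the unit generators of the rays of $C$. This fan contains $K_p$, and it is $G$-invariant by \eqref{eq_simplicial}. Since $\varphi$ is linear on the cones of $T$, the fan $\varphi T^{\mathrm s}$ is obtained from $\varphi T$ by stellar subdivisions. So, it is the face fan of a simplicial polytope $P$. The underlying complex of $T^{\mathrm s}$ is isomorphic to $\partial P$, and this defines a simplicial action of $G$ on $\partial P$ for which $K$ is an invariant subcomplex. Sending the vertices of $\partial P$ to the unit generators of the corresponding rays of $T^{\mathrm s}$, extending affinely over the faces and projecting radially, we obtain an equivariant homeomorphism from $\partial P$ to the unit sphere.
\end{proof}

\section{A complex with many faces}\label{sec_complex}

Throughout this section, we fix a finite group $G\leq O(d)$ and integers $k$ and $m$ with $1\leq k<d/2$ and $m\geq d+1$. We write $[m]$ for $\{1,\ldots,m\}$.

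\subsection{The complex $K_m$}
Let $J=G\times[m]$, with $G$ acting by left multiplication on the first factor. We call $I\subseteq J$ \emph{admissible} if $|I|\leq k$ and the elements of $I$ have distinct second coordinates.

\begin{definition}
We denote by $K_m$ the simplicial complex on $J\times\{0,1\}$ whose faces are the subsets of the sets $I\times\{0,1\}$ with $I$ admissible. For $j\in J$, we write $e_j$ for the edge $\{j\}\times\{0,1\}$.
\end{definition}

The edges $e_j$ are pairwise disjoint and are permuted freely by $G$. For instance, if $G=\{\pm1\}$, then the admissible sets form the $(k-1)$-skeleton of the $m$-dimensional cross-polytope, and $K_m$ is obtained from this skeleton by replacing each vertex with an edge.

The complex $K_m$ has dimension $2k-1$, which is too large for a direct general position argument. We will therefore keep the edges $e_j$ very short.

\subsection{Configurations of short edges}
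A \emph{configuration} is a family $\xi=(x_j,y_j)_{j\in J}$ of pairs of vectors in $\RR^d$. Given $\epsilon>0$, we define $p_{\xi,\epsilon}\colon J\times\{0,1\}\to\RR^d$ by
\[
p_{\xi,\epsilon}(j,0)=x_j,\qquad p_{\xi,\epsilon}(j,1)=x_j+\epsilon y_j.
\]

\begin{definition}\label{def_good}
A configuration $\xi$ is \emph{good} if, for all admissible $I$ and $I'$, the system
\begin{equation}\label{eq_good}
\begin{gathered}
\sum_{j\in I\cup I'}c_jx_j+\sum_{j\in I\cap I'}b_jy_j=0,\\
c_j\geq0\ \text{ for } j\in I\setminus I',\qquad c_j\leq 0\ \text{ for } j\in I'\setminus I
\end{gathered}
\end{equation}
has only the zero solution in the real unknowns $c_j$ and $b_j$.
\end{definition}

We note that \eqref{eq_good} has $|I|+|I'|\leq 2k$ unknowns.

\begin{lemma}\label{lem_connected}
The set of good configurations is open and path connected.
\end{lemma}

\begin{proof}
The unit vectors satisfying the sign conditions in \eqref{eq_good} form a compact set, which gives openness. Call $\xi$ \emph{general} if, for all admissible $I$ and $I'$, the vectors appearing in \eqref{eq_good} are linearly independent. A general configuration is good. Linear dependence of $s\leq d$ vectors in $\RR^d$ is an algebraic condition of codimension $d-s+1$, and here $s\leq 2k\leq d-1$. So, the general configurations form the complement of an algebraic set of codimension at least two, which is dense and path connected. Every good configuration lies in a ball of good configurations, and this ball contains a general one. Hence, the lemma follows.
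\end{proof}

\begin{lemma}\label{lem_short}
Let $X$ be a compact set of good configurations. For all sufficiently small $\epsilon>0$, the map $p_{\xi,\epsilon}$ is a placement of $K_m$ for every $\xi\in X$.
\end{lemma}

\begin{proof}
Suppose that $p_{\xi,\epsilon}$ is not a placement. Then there are admissible sets $I$ and $I'$ and a nontrivial relation with coefficients $\lambda_{j,i}$, whose positive support lies in $I\times\{0,1\}$ and whose negative support lies in $I'\times\{0,1\}$. Set $c_j=\lambda_{j,0}+\lambda_{j,1}$ and $b_j=\epsilon\lambda_{j,1}$, so that
\begin{equation}\label{eq_short}
\sum_{j\in I\cup I'}(c_jx_j+b_jy_j)=0.
\end{equation}
The $c_j$ satisfy the sign conditions in \eqref{eq_good}. If $j$ lies in exactly one of $I$ and $I'$, then $\lambda_{j,0}\lambda_{j,1}\geq 0$, and hence $|b_j|\leq\epsilon|c_j|$. Therefore, the vector $\big((c_j)_{j\in I\cup I'},(b_j)_{j\in I\cap I'}\big)$ is nonzero, and we may scale the relation so that this vector has length one.

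Assume that this happens for a sequence of pairs $(\xi,\epsilon)$ with $\xi\in X$ and $\epsilon\to0$. After passing to a subsequence, $I$ and $I'$ are constant, and both the configurations and the unit vectors converge. The $b_j$ with $j\notin I\cap I'$ tend to zero. So, the limit of \eqref{eq_short} is a nonzero solution of \eqref{eq_good} for a member of $X$, a contradiction.
\end{proof}

\subsection{An equivariant configuration}
The hypothesis on $G$ in Theorem \ref{groups} enters only through the next lemma.

\begin{lemma}\label{lem_equivariant}
Assume that $\rank(g-1)\geq k$ for every $g\in G\setminus\{1\}$. Then there are vectors $u_a,w_a\in\RR^d$, for $a\in[m]$, such that the configuration given by
\[
x_{(g,a)}=gu_a,\qquad y_{(g,a)}=gw_a
\]
is good.
\end{lemma}

\begin{proof}
Let $Z\cong\RR^{2dm}$ be the space of all families $(u_a,w_a)_{a\in[m]}$. Fix admissible $I$ and $I'$. It suffices to show that the semialgebraic set of points of $Z$ for which \eqref{eq_good} has a nonzero solution has dimension less than $\dim Z$.

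Let $S$ be the set of unit vectors $(c,b)$ satisfying the sign conditions in \eqref{eq_good}. For $(c,b)\in S$, the left hand side of the equation in \eqref{eq_good} is a linear map
\[
L=\sum_{a\in[m]}L_a\colon Z\to\RR^d,
\]
where $L_a$ depends only on $(u_a,w_a)$. In particular, $\rank L\geq\rank L_a$ for every $a$. Each of $I$ and $I'$ has at most one element with second coordinate $a$, so every nonzero $L_a$ has one of the following forms:
\begin{enumerate}
\item[(i)] $c\,gu_a$ with $c\neq0$;
\item[(ii)] $g(cu_a+bw_a)$ with $(c,b)\neq(0,0)$;
\item[(iii)] $(cg+c'g')u_a$ with $g\neq g'$ and $c\geq0\geq c'$.
\end{enumerate}
In cases (i) and (ii), $L_a$ has rank $d$. The same holds in case (iii) if $c\neq-c'$, since $g$ and $g'$ preserve lengths. If $c=-c'$, then $L_a$ has rank $\rank(g^{-1}g'-1)\geq k$.

Let $S_1$ be the subset of $S$ on which $L$ has rank $d$. As $\dim S_1\leq2k-1$, the union of the kernels of $L$ over $S_1$ has dimension at most
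\[
(\dim Z-d)+(2k-1)<\dim Z.
\]
On $S\setminus S_1$, every nonzero $L_a$ is of the form (iii) with $c=-c'$. At most $k$ indices $a$ can be of this kind, so $\dim(S\setminus S_1)\leq k-1$. Moreover, $L$ has rank at least $k$ on this set. The union of the kernels of $L$ over $S\setminus S_1$ therefore has dimension at most
\[
(\dim Z-k)+(k-1)<\dim Z.\qedhere
\]
\end{proof}

\subsection{Moving to the moment curve}

\begin{proposition}\label{prop_Km}
Assume that $\rank(g-1)\geq k$ for every $g\in G\setminus\{1\}$. Then $K_m$ is equivariantly isomorphic to a $G$-invariant subcomplex of the boundary of a $G$-polytope.
\end{proposition}

\begin{proof}
Let $\gamma(t)=(t,t^2,\ldots,t^d)$, and choose distinct integers $t_j$ for $j\in J$. For admissible $I$ and $I'$, the vectors
\[
(1,\gamma(t_j))\quad(j\in I\cup I'),\qquad (0,\gamma'(t_j))\quad(j\in I\cap I')
\]
are linearly independent in $\RR^{d+1}$ by Hermite interpolation, and they span a proper subspace. Since $|J|\geq d+1$, we can choose a point $z$ in the interior of the convex hull of the $\gamma(t_j)$ such that $(1,z)$ lies in none of these subspaces. For $s\geq0$, we define a configuration $\xi_s$ by
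\[
x_j=\gamma(t_j)-z,\qquad
y_j=\begin{cases}\big(\gamma(t_j+s)-\gamma(t_j)\big)/s&\text{if } s>0,\\ \gamma'(t_j)&\text{if } s=0.\end{cases}
\]
It depends continuously on $s$. A solution of \eqref{eq_good} for $\xi_0$ satisfies
\[
\sum_{j\in I\cup I'}c_j(1,\gamma(t_j))+\sum_{j\in I\cap I'}b_j(0,\gamma'(t_j))=\Big(\sum_{j\in I\cup I'}c_j\Big)(1,z).
\]
Both sides vanish by the choice of $z$, so the solution is zero. Thus $\xi_0$ is good, and hence $\xi_s$ is good for $0\leq s\leq s_0$, for some $0<s_0<1$.

Let $\eta$ be the configuration from Lemma \ref{lem_equivariant}. By Lemma \ref{lem_connected}, there is a path of good configurations from $\eta$ to $\xi_0$. Let $X$ be the union of this path and $\{\xi_s\mid0\leq s\leq s_0\}$, and choose $\epsilon\leq s_0$ as in Lemma \ref{lem_short}. Then the equivariant placement $p_{\eta,\epsilon}$ is joined to $q=p_{\xi_\epsilon,\epsilon}$ by a continuous path of placements.

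By Proposition \ref{prop_symmetrize}, it remains to check that $q$ is convex. Its values are the points $\gamma(t_j)-z$ and $\gamma(t_j+\epsilon)-z$. These are the vertices of a cyclic polytope $Q$ containing $0$ in its interior. If $I$ is admissible, then
\[
\prod_{j\in I}(t-t_j)(t-t_j-\epsilon)
\]
has degree at most $d$. It vanishes at $t_j$ and $t_j+\epsilon$ for $j\in I$, and it is positive at $t_j$ and $t_j+\epsilon$ for $j\notin I$. Hence $q(I\times\{0,1\})$ is the vertex set of a proper face of $Q$, and $(K_m)_q$ is a subfan of the face fan of $Q$.
\end{proof}

\section{Proof of Theorem \ref{groups}}\label{sec_proof}

The polytope in Proposition \ref{prop_Km} may have many vertices outside $K_m$. We make them negligible by subdividing the edges $e_j$.

\begin{proposition}\label{prop_clusters}
Let $1\leq k<d/2$ and $m\geq d+1$, and assume that $\rank(g-1)\geq k$ for every $g\in G\setminus\{1\}$. There is a constant $c_m$ such that, for every $N\geq2$, some $G$-polytope $P_{m,N}$ satisfies
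\[
f_0(P_{m,N})=|G|mN+c_m,\qquad f_{k-1}(P_{m,N})\geq\binom{m}{k}(|G|N)^k,
\]
and has at least $|G|mN$ vertices with trivial stabilizer.
\end{proposition}

\begin{proof}
Let $P$ be a $G$-polytope containing $K_m$ as in Proposition \ref{prop_Km}, and let $c_m$ be the number of its vertices outside $K_m$. Divide each edge $e_j$ into $N-1$ equal segments, obtaining a path $\pi_j$ with $N$ vertices. As the $e_j$ are pairwise disjoint, every face of $\partial P$ is the join of the edges $e_j$ that it contains with its remaining vertices. We replace each $e_j$ in this join with $\pi_j$.

The resulting subdivision of $\partial P$ is $G$-invariant. It can be obtained by successive stellar subdivisions of edges, so it is isomorphic to the boundary of a polytope $P_{m,N}$, which is again a $G$-polytope. The paths $\pi_j$ are pairwise disjoint and are permuted freely, so their vertices have trivial stabilizers. For each of the $\binom mk|G|^k$ admissible sets $I$ of size $k$, the join of the paths $\pi_j$ with $j\in I$ is a subcomplex. Choosing one vertex on each of these paths gives $N^k$ faces of dimension $k-1$, and distinct sets $I$ give distinct faces.
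\end{proof}

For the converse we use Dold's generalization of the Borsuk--Ulam theorem.

\begin{theorem}[\cite{Dol}]\label{thm_dold}
Let a nontrivial finite group act on a finite complex $X$ and act freely on the sphere $S^{r-1}$. If $X$ is $(k-2)$-connected and there is an equivariant continuous map $X\to S^{r-1}$, then $r\geq k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{groups}]
Assume that (1) holds. For fixed $m$, the polytopes of Proposition \ref{prop_clusters} satisfy
\begin{equation}\label{eq_density}
\liminf_{N\to\infty}\ f_{k-1}(P_{m,N})\Big/\binom{f_0(P_{m,N})}{k}\ \geq\ \frac{m(m-1)\cdots(m-k+1)}{m^k},
\end{equation}
and the proportion of their vertices with trivial stabilizer tends to one. The right hand side of \eqref{eq_density} tends to one as $m\to\infty$. We obtain (2) by letting $m\to\infty$ and taking $N$ sufficiently large in terms of $m$.

Conversely, assume that (2) holds. Replacing $g$ by a power does not increase $\rank(g-1)$, so it suffices to consider an element $g$ of prime order $\ell$. Choose vertices $v_1,\ldots,v_k$ of $P$ independently and uniformly at random. For each of the $\ell^k$ choices of exponents $0\leq i_1,\ldots,i_k<\ell$, the tuple $(g^{i_1}v_1,\ldots,g^{i_k}v_k)$ is also uniformly distributed. So, it consists of $k$ distinct vertices spanning a face with probability $k!f_{k-1}(P)/n^k=1-o(1)$. Hence, for large $n$, we can choose the $v_i$ so that all $\ell^k$ tuples have this property and no $v_i$ is fixed by $g$.

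The $\langle g\rangle$-orbits of $v_1,\ldots,v_k$ are then pairwise disjoint, and their join $X$ is a $(k-2)$-connected subcomplex of $\partial P$. The element $g$ fixes no nonempty face of $X$, and hence no point of $X$. Therefore, the image of $X$ in the unit sphere avoids $\ker(g-1)$. Projecting orthogonally onto $\ker(g-1)^\perp$ and normalizing, we obtain an equivariant map from $X$ to the unit sphere of this subspace, on which $\langle g\rangle$ acts freely. Theorem \ref{thm_dold} gives $\rank(g-1)\geq k$.
\end{proof}

\section{Face numbers}\label{sec_faces}

We now pass from $f_{k-1}$ to the remaining face numbers. Recall that the $h$-numbers of a simplicial $d$-polytope are determined by
\begin{equation}\label{eq_fh}
f_{j-1}=\sum_{i=0}^{j}\binom{d-i}{j-i}h_i\qquad(0\leq j\leq d),
\end{equation}
where $f_{-1}=1$, and satisfy the Dehn--Sommerville relations $h_i=h_{d-i}$.

\begin{lemma}\label{lem_all_faces}
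Consider a sequence of simplicial $d$-polytopes $P$, with number of vertices $n$ tending to infinity, such that $f_{k-1}(P)=(1-o(1))\binom nk$.
\begin{enumerate}
\item For $1\leq j\leq k$, we have $f_{j-1}(P)=(1-o(1))\binom nj$.
\item If $d=2k+1$, then $f_{j-1}(P)=(1-o(1))f_{j-1}(C(n,d))$ for $1\leq j\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A uniformly random $j$-subset of a uniformly random $k$-set of vertices is uniformly distributed, and subsets of faces are faces. So, $f_{j-1}(P)/\binom nj\geq f_{k-1}(P)/\binom nk$. This proves (1), and also (2) for $j\leq k$.

Assume that $d=2k+1$ and $j\geq k$. Inverting \eqref{eq_fh}, we see that $h_i=O(n^{k-1})$ for $i<k$ and that $h_k=f_{k-1}+O(n^{k-1})$. The Dehn--Sommerville relations now give
\[
f_{j-1}=\left(\binom{k+1}{j-k}+\binom{k}{j-k-1}\right)f_{k-1}+O(n^{k-1}).
\]
The coefficient of $f_{k-1}$ is positive. As the formula applies both to $P$ and to $C(n,d)$, and $f_{k-1}(C(n,d))=\binom nk$, statement (2) follows.
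\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=\{\pm1\}$ and $k=\lfloor(d-1)/2\rfloor$. The nontrivial element $g$ of $G$ has $\rank(g-1)=d$, so Proposition \ref{prop_clusters} applies. The constant $c_m$ is even, because $G$ acts freely.

Fix $m$. Given a large even integer $n$, choose the largest $N$ with $2mN+c_m\leq n$. Starting from $P_{m,N}$, we repeatedly perform stellar subdivisions at a pair of opposite facets until there are $n$ vertices. This takes fewer than $m$ steps. Each step gives a combinatorially centrally symmetric polytope and removes no face of dimension $k-1$. Hence, as in \eqref{eq_density},
\[
\liminf_{n\to\infty}\ M_{k-1}(n,d)\Big/\binom nk\ \geq\ \frac{m(m-1)\cdots(m-k+1)}{m^k}.
\]
Since $m$ is arbitrary, $M_{k-1}(n,d)=(1-o(1))\binom nk$. Applying Lemma \ref{lem_all_faces} to polytopes attaining this maximum, we obtain all of the lower bounds in the theorem. The upper bounds follow from the Upper Bound Theorem.
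\end{proof}

Combining Theorem \ref{groups} with Lemma \ref{lem_all_faces}, we obtain the following result for other groups.

\begin{corollary}\label{cor_groups}
Let $d\geq3$ be odd, and let $G\leq O(d)$ be a finite group with $\rank(g-1)\geq(d-1)/2$ for every $g\neq1$. There is a sequence of $G$-polytopes $P$, with number of vertices $n$ tending to infinity, such that $f_j(P)=(1-o(1))f_j(C(n,d))$ for $0\leq j\leq d-1$.
\end{corollary}

\begin{example}
Say $d=5$. A simplicial $5$-polytope with $n$ vertices has $2f_1-6n+12$ facets. By \eqref{eq_BN}, a centrally symmetric one has at most $\frac{31}{32}n^2$ facets. According to Theorem \ref{main}, a combinatorially centrally symmetric one can have $(1-o(1))n^2$ facets, as does $C(n,5)$. Corollary \ref{cor_groups} applies to every finite subgroup of $O(5)$ that contains no reflection, for instance to the alternating group of degree six in its standard representation.
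\end{example}

\begin{example}
Let $W\leq O(d)$ be a finite reflection group of rank at least two, with $d\geq 7$, and let $W^+$ be its rotation subgroup. The conditions of Theorem \ref{groups} fail for $W$ when $k=2$. They hold for $W^+$ when $k=2$, since $W^+$ contains no reflection. They fail for $W^+$ when $k=3$, since the product of two distinct reflections has a fixed space of codimension two.
\end{example}

\section{Open questions}\label{openquestions}

We conclude with three problems that our method does not address.

\subsection{Even dimensions}
When $d=2k$, the configurations that are not general form a hypersurface, and the proof of Lemma \ref{lem_connected} fails. There is a topological reason for this. Disjoint $(k-1)$-cycles in $S^{2k-1}$ have linking numbers, and these are constant along a path of placements.

\begin{problem}
For $k\geq2$, determine the asymptotic behavior of $M_{k-1}(n,2k)/\binom nk$.
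\end{problem}

\subsection{Exact neighborliness}
Our polytopes have $o(n^2)$ missing edges, whereas the spheres of Jockusch and of Novik and Zheng have only $n/2$.

\begin{question}
Let $d\geq5$ be odd. Are there combinatorially centrally symmetric $d$-polytopes with arbitrarily many vertices in which any two non-antipodal vertices are adjacent?
\end{question}

\subsection{Other groups}
When condition (1) of Theorem \ref{groups} fails, the argument in Section \ref{sec_proof} shows that a positive proportion of the $k$-sets of vertices in free orbits are not faces.

\begin{problem}
For an arbitrary finite group $G\leq O(d)$ and $k<d/2$, determine the largest limiting value of $f_{k-1}(P)/\binom nk$ over sequences of $G$-polytopes in which all but $o(n)$ vertices have trivial stabilizer.
\end{problem}

\end{document}
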